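\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Ore monoids of locally injective surjections]{The simple quotients of the $C^*$-algebra of an Ore monoid of locally injective surjections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A local homeomorphism of a compact metric space determines a groupoid, and hence a $C^*$-algebra, by work of Renault (\cite{Re}), Deaconu (\cite{De}) and Anantharaman-Delaroche (\cite{An}). The construction has been widened in two directions. Thomsen allowed the map to be locally injective without being open (\cite{Th1}), and Exel and Renault replaced the single map by a semigroup of local homeomorphisms (\cite{ER}). For one locally injective surjection of a space of finite covering dimension, Carlsen and Thomsen proved that every simple quotient of the algebra is a matrix algebra, the crossed product of a minimal homeomorphism, or purely infinite; see Theorem 6.5 of \cite{CT}.

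We show here that this behaviour depends neither on the dimension nor on there being only one map. Let $P$ be a countable left Ore monoid, that is, a submonoid of a countable group $G$ with $G=P^{-1}P$, and let $P$ act by locally injective surjections on an arbitrary compact metric space. The action has a canonical extension $(Y,\phi)$ consisting of local homeomorphisms, and a simple quotient $A$ of its $C^*$-algebra is supported on a minimal subsystem $F\subseteq Y$. Our main result, Theorem \ref{main}, says that either
\begin{enumerate}
\item[1)] $P$ acts on $F$ by homeomorphisms, and $A$ is a quotient of the ordinary crossed product $C(F)\rtimes G$, or
\item[2)] some element of $P$ acts non-injectively on $F$, and $A$ is purely infinite.
\end{enumerate}
The monoid need not be commutative or finitely generated, neither the group nor the groupoid need be amenable, and no freeness is assumed. The Ore condition is the one under which the groupoid is defined. In particular, if the algebra itself is simple and one of the maps is not injective, then the algebra is purely infinite. For commutative $P$ the algebras in 1) are matrix algebras or crossed products of free minimal actions. Thus the trichotomy of \cite{CT} holds for every countable commuting family of locally injective surjections, in every dimension.

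The closest work since \cite{CT} concerns dynamical comparison. Geffen, Hua and Kranz established it for one minimal surjective local homeomorphism of a finite dimensional space, which gives a new proof of pure infiniteness in that case, and they asked about arbitrary spaces (\cite{GHK}). Elek and Tim\'ar (\cite{ET}), in the principal case, and Liu, Ma and Wu (\cite{LMW}) established it for minimal amenable groupoids with zero dimensional compact unit space. The dichotomies of \cite{RS}, \cite{BL}, \cite{KMP} and \cite{ACHMT} apply to other groupoids, but assume a regularity property of a type semigroup. For groupoids in general such restrictions are there for a reason. Comparison can fail for non-amenable minimal group actions (\cite{BP}), and R\o rdam's simple $C^*$-algebra with a finite and an infinite projection (\cite{Ro}) has an amenable groupoid model of infinite dimension (\cite{KM}). Our theorem covers systems that are both non-amenable and infinite dimensional. It is a statement about the $C^*$-algebra, and we make no claim about dynamical comparison.

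The proof in \cite{CT} rests on \cite{Th3}, which requires the core of the algebra to have slow dimension growth. We use instead that a unital, simple, infinite dimensional $C^*$-algebra is purely infinite as soon as there is one number $M$ such that $M$ copies of any non-zero positive element dominate the unit. This is the idea behind the weak pure infiniteness of Kirchberg and R\o rdam. The number $M$ comes from a result of Bass on projective modules, which shows that after multiplication by a fixed integer, Cuntz comparison cannot distinguish a finite covering from a trivial one. This handles finitely many of the maps. The others can only be applied at the cost of forgetting multiplicities, and the main task, carried out in Section \ref{bound}, is to find enough multiplicity in spite of this. Section \ref{setup} constructs the extension $(Y,\phi)$, Section \ref{positive} deals with the isotropy, and Section \ref{cuntz} contains the rules of comparison.

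\section{The $C^*$-algebra of an Ore monoid of locally injective surjections}\label{setup}

Throughout, $G$ is a countable group with neutral element $e$, and $P\subseteq G$ is a submonoid such that $G=P^{-1}P$. By induction on $n$,
\begin{equation}\label{ore}
\text{for } g_1,\dots,g_n\in G \text{ there is } q\in P \text{ with } qg_1,\dots,qg_n\in P.
\end{equation}
In particular, finitely many sets $Pp$, $p\in P$, always have a common element. We use the convention $0\in\N$.

Let $X$ be a compact metric space and let $\varphi_p:X\to X$, $p\in P$, be continuous locally injective surjections with $\varphi_e=\mathrm{id}$ and $\varphi_{pq}=\varphi_p\circ\varphi_q$. Set
$$
\Gamma_\varphi(p,q)=\{(x,p^{-1}q,y):\ \varphi_p(x)=\varphi_q(y)\},\qquad
\Gamma_\varphi=\bigcup_{p,q\in P}\Gamma_\varphi(p,q).
$$
By (\ref{ore}) this is a groupoid with product $(x,g,y)(y,h,z)=(x,gh,z)$. The Ore condition is needed for this already when $X$ is a point. Each $\Gamma_\varphi(p,q)$ is compact in $X\times G\times X$, and it is open in $\Gamma_\varphi(rp,rq)$ because $\varphi_r$ is locally injective. The sets $\Gamma_\varphi(p,q)$ with a given value of $p^{-1}q$ are directed by inclusion. We give $\Gamma_\varphi$ the inductive limit topology, in which all of them are compact and open. It is then a semi \'etale groupoid as in \cite{Th1}, and it is \'etale when all the maps are open.

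A bounded, compactly supported function on $\Gamma_\varphi$ acts by convolution on
$$
\bigoplus_{x\in X}\ell^2\big(\{(y,g,x)\in\Gamma_\varphi\}\big).
$$
Following \cite{Th1}, we let $C^*_r(\Gamma_\varphi)$ be the $C^*$-algebra generated by the operators coming from $C_c(\Gamma_\varphi)$. For $P=\N$ it is the algebra of \cite{CT}.

Let $B(X)$ be the algebra of bounded functions on $X$. For $f\in B(X)$ put
$$
\alpha_p(f)=f\circ\varphi_p,\qquad L_pf(x)=\sum_{y\in\varphi_p^{-1}(x)}f(y),
$$
so that $L_{pq}=L_pL_q$. Let $S_p$ be the characteristic function of $\Gamma_\varphi(p,e)$. Given $p$, choose non-negative $u_1,\dots,u_N\in C(X)$ such that $\sum_ju_j^2=1$ and $\varphi_p$ is injective on the support of each $u_j$. A direct calculation gives
\begin{equation}\label{rel}
S_p^*fS_p=L_pf,\qquad \sum_ju_jS_pfS_p^*u_j=\alpha_p(f).
\end{equation}
The element $fS_pS_q^*h$ is the function $f(x)h(y)$ on $\Gamma_\varphi(p,q)$. For functions supported in this set the operator norm is at most a constant times the supremum norm. Hence $C(X)$ and the $S_p$ generate $C^*_r(\Gamma_\varphi)$, by the Stone--Weierstrass theorem.

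Let $D$ be the smallest $C^*$-subalgebra of $B(X)$ which contains $C(X)$ and is invariant under all $\alpha_p$ and $L_p$. It is separable, and $D\subseteq C^*_r(\Gamma_\varphi)$ by (\ref{rel}). Write $D=C(Y)$. The injective endomorphisms $\alpha_p$ of $D$ induce continuous surjections $\phi_p:Y\to Y$, and the inclusion $C(X)\subseteq D$ induces a factor map $\pi:Y\to X$. We call $(Y,\phi)$ the \emph{canonical extension} of $(X,\varphi)$. It equals $(X,\varphi)$ when all the $\varphi_p$ are open. For $P=\N$ the following is due to Thomsen (\cite{Th2}).

\begin{prop}\label{extension}
Each $\phi_p$ is a local homeomorphism, the operator $L_p$ on $C(Y)$ is summation over the fibres of $\phi_p$, and $C^*_r(\Gamma_\varphi)\simeq C^*_r(\Gamma_\phi)$.
\end{prop}

\begin{proof}
Let $V\subseteq X$ be an open set on which $\varphi_p$ is injective, and put $V'=\pi^{-1}(V)$. As functions on $X$, the elements of $C_0(V')$ vanish off $V$. For $f,h\in C_0(V')$ and $d\in D$ we therefore have
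$$
h\,\alpha_p(L_pf)=hf,\qquad L_p(fh)=L_pf\cdot L_ph,\qquad L_p(f\alpha_p(d))=L_pf\cdot d.
$$
The first identity says that $L_pf(\phi_p(y))=f(y)$ for $y\in V'$, so $\phi_p$ is injective on $V'$. Suppose that $L_pf(z)\neq0$ for some $f\in C_0(V')$. By the second identity $h\mapsto L_ph(z)$ is a character of $C_0(V')$, hence evaluation at some $y\in V'$, and the third gives $z=\phi_p(y)$. Thus $\phi_p(\{f\ne0\})=\{L_pf\neq0\}$, and $\phi_p$ is open on $V'$. We have also shown that $L_pf(z)=\sum_{\phi_p(y)=z}f(y)$ for $f\in C_0(V')$. A partition of unity extends this to all $f\in C(Y)$.

Point evaluation gives an equivariant injection $\iota:X\to Y$ with dense range. Comparing the two formulas for $L_pf(\iota(x))$, we see that $\phi_p^{-1}(\iota(x))=\iota(\varphi_p^{-1}(x))$. So $\iota$ identifies the arrows of $\Gamma_\varphi$ with source $x$ with the arrows of $\Gamma_\phi$ with source $\iota(x)$. The sum of the regular representations of $C^*_r(\Gamma_\phi)$ at the points of $\iota(X)$ is faithful, because $\iota(X)$ is dense and the conditional expectation onto $C(Y)$ is faithful. Its range is generated by $D$ and the $S_p$, and hence equals $C^*_r(\Gamma_\varphi)$.
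\end{proof}

From now on we work with the \'etale groupoid $\Gamma_\phi$; see \cite{Si} for the standard facts about such groupoids. It costs nothing to consider all simple quotients of the full algebra $C^*(\Gamma_\phi)$, and these include the simple quotients of $C^*_r(\Gamma_\varphi)$.

\section{Positive elements in a simple quotient}\label{positive}

Let $\theta:C^*(\Gamma_\phi)\to A$ be a surjection onto a non-zero simple $C^*$-algebra. A set $F\subseteq Y$ is \emph{totally invariant} when $\phi_p^{-1}(F)=F$ for all $p$. It is \emph{minimal} when it is minimal among the non-empty closed totally invariant sets.

\begin{lemma}\label{support}
There is a minimal set $F\subseteq Y$ with $\ker\theta\cap C(Y)=C_0(Y\setminus F)$, and $\theta$ factors through $C^*(\Gamma_{\phi|_F})$.
\end{lemma}

\begin{proof}
By (\ref{rel}) the proper ideal $\ker\theta\cap C(Y)$ is invariant under all $\alpha_p$ and $L_p$. Its zero set $F$ is therefore non-empty and totally invariant. The kernel of the restriction map $C^*(\Gamma_\phi)\to C^*(\Gamma_{\phi|_F})$ is generated by $C_0(Y\setminus F)$, so $\theta$ factors as stated, and $C(F)\subseteq A$. Let $F'\subsetneq F$ be closed and totally invariant. An approximate unit for $C_0(F\setminus F')$ is an approximate unit for the ideal which this algebra generates in $A$. That ideal is $A$, so the approximate unit converges to $1$ in norm and $F'=\emptyset$.
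\end{proof}

We call $F$ the \emph{support} of $A$. The maps $\phi_p$ restrict to surjective local homeomorphisms of $F$. \emph{Until the end of Section \ref{bound} we replace $Y$ by $F$.} Thus $Y$ is minimal and $C(Y)\subseteq A$. We write $S_p$ also for $\theta(S_p)$.

\begin{lemma}\label{cover}
For every non-empty open $W\subseteq Y$ there are $s_1,\dots,s_n\in P$ with $Y=\bigcup_i\phi_{s_i}(W)$.
\end{lemma}

\begin{proof}
By minimality and compactness, finitely many sets $\phi_q^{-1}(\phi_p(W))$ cover $Y$. Since $\phi_q^{-1}(\phi_p(W))\subseteq\phi_{rq}^{-1}(\phi_{rp}(W))$, we may take the same $q$ in all of them. Now apply the surjection $\phi_q$.
\end{proof}

For positive matrices $a,b$ over a $C^*$-algebra, $a\precsim b$ means that $x_n^*bx_n\to a$ for some sequence $\{x_n\}$, and $a\sim b$ means that $a\precsim b\precsim a$. The classes $[a]$ form an ordered monoid under direct sum. We use the elementary properties of this relation from Section 2 of \cite{KR}, among them that $\|a-b\|<\epsilon$ implies $(b-\epsilon)_+\precsim a$. For each open $O\subseteq Y$ we fix a continuous $f_O:Y\to[0,1]$ with $\{f_O>0\}=O$.

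In the presence of isotropy it is not clear that a non-zero positive element of $A$ dominates any non-zero $f_O$. We find a substitute by compressing at points with generic isotropy, a method familiar from \cite{AS} and \cite{BNRSW}.

For $x\in Y$ let $\delta_x\in C(Y)^{**}\subseteq A^{**}$ be the non-zero projection corresponding to $\{x\}$. Choose continuous $\chi_n:Y\to[0,1]$, equal to $1$ near $x$, with $\chi_n\chi_{n+1}=\chi_{n+1}$ and with supports shrinking to $\{x\}$.

\begin{lemma}\label{compress}
Let $a=a^*\in A$. Then $\|\delta_xa\delta_x\|=\lim_n\|\chi_na\chi_n\|$. If $a$ commutes with $C(Y)$, the function $x\mapsto\|a\delta_x\|$ is upper semicontinuous and its supremum is $\|a\|$.
\end{lemma}

\begin{proof}
The sequence $\|\chi_na\chi_n\|$ decreases and is bounded below by $\|\delta_xa\delta_x\|$. Take states $\omega_n$ with $|\omega_n(\chi_na\chi_n)|=\|\chi_na\chi_n\|$, and let $\omega$ be a weak$^*$ cluster point of the functionals $\omega_n(\chi_n\,\cdot\,\chi_n)$. Then $\omega$ is positive, $\|\omega\|\le1$ and $\omega(1-\chi_k)=0$ for all $k$. Hence $\omega(1-\delta_x)=0$, and the limit equals $|\omega(a)|=|\omega(\delta_xa\delta_x)|\le\|\delta_xa\delta_x\|$.

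Semicontinuity follows because $\|\delta_ya\delta_y\|\le\|\chi_na\chi_n\|$ when $\chi_n(y)=1$. Finally, the abelian $C^*$-algebra generated by $a$ and $C(Y)$ has a character taking the value $\pm\|a\|$ at $a$. On $C(Y)$ it is evaluation at a point $x$, and for this $x$ we have $\|\chi_na\chi_n\|=\|a\|$ for all $n$.
\end{proof}

For $\gamma=(x,g,y)\in\Gamma_\phi$ put $w_\gamma=\theta(\xi)\delta_y=\delta_x\theta(\xi)$, where $\xi\in C_c(\Gamma_\phi)$ is supported in an open bisection and $\xi(\gamma)=1$. This does not depend on $\xi$. We have $w_{(x,e,x)}=\delta_x$, $w_\gamma^*=w_{\gamma^{-1}}$, $w_\gamma w_{\gamma'}=w_{\gamma\gamma'}$ for composable arrows, and
\begin{equation}\label{column}
\theta(\xi)\delta_y=\sum_{\gamma=(x,g,y)}\xi(\gamma)w_\gamma,\qquad \xi\in C_c(\Gamma_\phi).
\end{equation}
Set
$$
H_x=\{p^{-1}q:\ x\in\Int\{y:\phi_p(y)=\phi_q(y)\}\}.
$$
The arrows $(x,g,x)$ with $g\in H_x$ form the interior of the isotropy of $\Gamma_\phi$, which is an open subgroupoid invariant under conjugation. So $H_x$ is a subgroup of $G$, and $g\mapsto w_{(x,g,x)}$ defines a unital $*$-homomorphism $\lambda_x:C^*(H_x)\to\delta_xA^{**}\delta_x$. We regard the full $C^*$-algebras of subgroups as subalgebras of $C^*(G)$ and write $c_g=gcg^{-1}$. For $\gamma=(x,g,y)$ we then have
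\begin{equation}\label{conj}
H_x=gH_yg^{-1},\qquad w_\gamma\lambda_y(c)w_\gamma^*=\lambda_x(c_g).
\end{equation}

Call $x$ \emph{regular} when $(x,g,x)\in\Gamma_\phi$ implies $g\in H_x$. A point outside the boundaries of the countably many closed sets $\{\phi_p=\phi_q\}$ is regular, so regular points exist by Baire's theorem. By (\ref{conj}) the orbit of a regular point consists of regular points. By (\ref{column}), $\delta_xA\delta_x\subseteq\lambda_x(C^*(H_x))$ when $x$ is regular.

For a finitely generated subgroup $H\subseteq G$ the set $\Omega_H=\{x:H\subseteq H_x\}$ is open, and $\Omega_H\times H$ is an open subgroupoid of $\Gamma_\phi$. This gives a $*$-homomorphism $C_0(\Omega_H)\otimes C^*(H)\to A$, and we write $f\otimes c$ also for the image of $f\otimes c$. This image commutes with $C(Y)$, and $(f\otimes c)\delta_x$ equals $f(x)\lambda_x(c)$ for $x\in\Omega_H$ and $0$ for other $x$. Furthermore $\phi_p(\Omega_H)\subseteq\Omega_{pHp^{-1}}$, and
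\begin{equation}\label{push}
S_p^*(f\otimes c)S_p=L_pf\otimes c_p,
\end{equation}
as one checks by convolution when $c\in H$ and $f\in C_c(\Omega_H)$.

\begin{defn}
An \emph{admissible tuple} $(H,c,U,W,p_1,\dots,p_m)$ consists of a finitely generated subgroup $H\subseteq G$, a positive $c\in C^*(H)$, an open set $U\subseteq\Omega_H$, elements $p_1,\dots,p_m\in P$ and a non-empty open set $W\subseteq\bigcap_j\phi_{p_j}(U)$, such that
\begin{equation}\label{full}
f_O\precsim\bigoplus_{j=1}^m f_O\otimes c_{rp_j}\quad\text{for all } r\in P \text{ and all open } O\subseteq\phi_r(W).
\end{equation}
\end{defn}

For instance, $(\{e\},1,E,E,e)$ is admissible for every non-empty open $E\subseteq Y$.

\begin{prop}\label{reduce}
For every non-zero positive $a\in A$ there is an admissible tuple with $f_U\otimes c\precsim a$.
\end{prop}

\begin{proof}
Let $z$ be the sum of the projections $\delta_x$ over the orbit of a regular point. By (\ref{column}), $z$ commutes with $A$. Since $A$ is simple, $az\neq0$, and so $\delta_xa\delta_x\ne0$ for some regular $x$. We may assume that $\|\delta_xa\delta_x\|=1$. Choose a finitely generated $H\subseteq H_x$ and a positive $c'\in C^*(H)$ with $\|\delta_xa\delta_x-\lambda_x(c')\|<\frac12$. Apply Lemma \ref{compress} to $a-f\otimes c'$, where $f\in C_c(\Omega_H)$ is real and equals $1$ near $x$. We get $\|\chi_na\chi_n-\chi_n^2\otimes c'\|<\frac12$ for a large $n$. Let $U\subseteq\Omega_H$ be an open neighbourhood of $x$ on which $\chi_n=1$, and put $c=(c'-\frac12)_+$. Then
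$$
f_U\otimes c=f_U\cdot\big(\chi_n^2\otimes c'-\tfrac12\big)_+\precsim\chi_na\chi_n\precsim a,
$$
and $f_U\otimes c\neq0$ because $\|\lambda_x(c')\|>\frac12$.

By simplicity the elements $\theta(\xi)(f_U\otimes c)\theta(\xi')$ with $\xi,\xi'\in C_c(\Gamma_\phi)$ span a dense subspace of $A$. By (\ref{column}) and (\ref{conj}), the compression of such an element by $\delta_x$ is a linear combination of elements
$$
w_{(x,g,y)}\lambda_y(c)w_{(y,g',x)}=\lambda_x(c_g)\lambda_x(gg'),\qquad y\in U.
$$
Here $gg'\in H_x$ because $x$ is regular. The positive elements $\lambda_x(c_g)$ which occur therefore generate the unital algebra $\lambda_x(C^*(H_x))$ as a closed ideal. Hence there are arrows $(x,g_j,y_j)$ with $y_j\in U$, and elements $d_j$ of the group ring $\C H_x$, $j=1,\dots,m$, such that
$$
\|\lambda_x(1-b)\|<\tfrac12,\qquad\text{where } b=\sum_jd_j^*c_{g_j}d_j.
$$
Choose $q\in P$ such that $p_j=qg_j\in P$ and $\phi_q(x)=\phi_{p_j}(y_j)$ for all $j$. After conjugating by the arrow $(\phi_q(x),q,x)$ we may assume that $g_j=p_j$ and $x\in\bigcap_j\phi_{p_j}(U)$.

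Let $H'\subseteq H_x$ be generated by the groups $p_jHp_j^{-1}$ and the supports of the $d_j$. By semicontinuity, $x$ has an open neighbourhood $W\subseteq\Omega_{H'}\cap\bigcap_j\phi_{p_j}(U)$ such that $\|\lambda_y(1-b)\|<\frac12$ for $y\in W$. Let $O\subseteq\phi_r(W)$ be open. By (\ref{conj}), $\lambda_y(b_r)\geq\frac12\delta_y$ for $y\in O$. So $f_O\otimes(\frac12-b_r)_+$ is annihilated by every $\delta_y$, and it is zero by Lemma \ref{compress}. It follows that
$$
f_O\le2f_O\otimes b_r=2\sum_jf_O\otimes(d_j)_r^*\,c_{rp_j}\,(d_j)_r\precsim\bigoplus_jf_O\otimes c_{rp_j}.\qedhere
$$
\end{proof}

\section{On Cuntz comparison over $Y$}\label{cuntz}

Over a space of high dimension, positive matrices cannot be compared by their ranks. Diagonal matrices can, as is well known.

\begin{lemma}\label{diagonal}
Let $Z$ be a compact Hausdorff space and let $a,b$ be positive diagonal matrices over $C(Z)$. If $\Rank a(z)\le\Rank b(z)$ for all $z$, then $a\precsim b$.
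\end{lemma}

\begin{proof}
Let $f,g\in C(Z)$ be non-negative and let $\epsilon>0$. Conjugate $\diag(f,g)$ by a rotation whose angle is a continuous function of $f-g$, equal to $0$ where $f-g\ge\epsilon$ and to $\pi/2$ where $f-g\le-\epsilon$. The result is within $\epsilon$ of $\diag(\max(f,g),\min(f,g))$. So these two diagonal matrices are Cuntz equivalent. Repeating this, we may assume that $a$ and $b$ have the same size and pointwise decreasing entries. Then $\{a_{ll}>0\}\subseteq\{b_{ll}>0\}$, and hence $a_{ll}\precsim b_{ll}$, for every $l$.
\end{proof}

Let $\mathcal F$ be the set of bounded lower semicontinuous functions $Y\to\N$. These are the functions on which the type semigroups of \cite{Ma} and \cite{KMP} are built. Since $\phi_p$ is a local homeomorphism, $L_p(\mathcal F)\subseteq\mathcal F$. For $h\in\mathcal F$ the finite diagonal matrix
$$
\Delta(h)=\diag\big(f_{\{h\ge1\}},f_{\{h\geq2\}},\dots\big)
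$$
has rank function $h$.

Fix $t\in P$, choose $u_1,\dots,u_N\in C(Y)$ for $\phi_t$ as in (\ref{rel}), and put
$$
\tau(f)=\big(L_t(u_ifu_j)\big)_{i,j}\in M_N(C(Y)).
$$
The matrix $\tau(f_O)$ has rank function $L_t1_O$, but it need not be equivalent to a diagonal one, since the covering $\phi_t$ may be non-trivial. The point of the next lemma is that $M$ does not depend on $O$.

\begin{lemma}\label{bass}
There is an integer $M\ge1$ such that $\tau(f_O)\otimes1_M\sim\Delta(L_t1_O)\otimes1_M$ over $C(Y)$ for every open $O\subseteq Y$.
\end{lemma}

\begin{proof}
The column vectors $u(y)=(u_j(y))_j$, $y\in\phi_t^{-1}(x)$, are orthonormal, and
$$
\tau(f)(x)=\sum_{y\in\phi_t^{-1}(x)}f(y)\,u(y)u(y)^*.
$$
Let $Z$ be the space of tuples $(x;y_1,\dots,y_d)$ in which $y_1,\dots,y_d$ is an enumeration of $\phi_t^{-1}(x)$; here $d$ is a locally constant function of $x$. The projection $\rho:Z\to Y$ is a surjective finite covering. Over $Z$, the isometry with columns $u(y_1),\dots,u(y_d)$ shows that $\tau(f_O)\circ\rho$ is equivalent to $\diag(f_O(y_1),\dots,f_O(y_d),0,\dots,0)$. By Lemma \ref{diagonal},
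\begin{equation}\label{upstairs}
\tau(f_O)\circ\rho\sim\Delta(L_t1_O)\circ\rho\quad\text{over } C(Z).
\end{equation}

We now use Proposition 4.6 in Chapter IX of \cite{Ba}: if a finitely generated projective module over a commutative ring has everywhere positive rank, then its tensor product with some other such module is free of finite positive rank. Let $\mathcal R$ be the Hermitian vector bundle over $Y$ with fibres $\ell^2(\rho^{-1}(x))$. By this result and the Serre--Swan theorem there is a Hermitian vector bundle $\mathcal E$ such that $\mathcal R\otimes\mathcal E$ is trivial, of rank $M\geq1$ say. By polar decomposition the trivialization can be taken unitary. The algebra $C(Z)$ acts on $\mathcal R$ by multiplication, and hence on $\mathcal R\otimes\mathcal E$. This gives a $*$-homomorphism $\psi:C(Z)\to M_M(C(Y))$ with $\psi(f\circ\rho)=f\otimes1_M$ for $f\in C(Y)$. Apply $\psi$ to (\ref{upstairs}).
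\end{proof}

Consider an admissible tuple $(H,c,U,W,p_1,\dots,p_m)$. For $p\in P$ and for $h\in\mathcal F$ vanishing off $\phi_p(U)$, let
$$
[h]_p=[\Delta(h)\otimes c_p],
$$
a Cuntz class over $A$. We abbreviate $[1_O]_p$ to $[O]_p$. Without a subscript, $[h]$ and $[O]$ denote the classes of $\Delta(h)$ and $f_O$. In particular $[Y]$ is the class of the unit of $A$.

\begin{prop}\label{rules}
Let $T\subseteq P$ be finite and let $P_T$ be the monoid it generates. There is an integer $M\ge1$ such that the following hold for every admissible tuple.
\begin{enumerate}
\item[a)] The maps $h\mapsto[h]_p$ and $h\mapsto[h]$ are additive and order preserving.
\item[b)] $[O]_p\geq[\phi_r(O)]_{rp}$ for all $r\in P$ and all open $O\subseteq\phi_p(U)$.
\item[c)] $M[h]_p=M[L_vh]_{vp}$ for all $v\in P_T$ and all $h\in\mathcal F$ vanishing off $\phi_p(U)$.
\item[d)] $\sum_j[O]_{rp_j}\geq[O]$ for all $r\in P$ and all open $O\subseteq\phi_r(W)$.
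\end{enumerate}
\end{prop}

\begin{proof}
Let $a,b$ be positive matrices over $C_0(\phi_p(U))$ with $a\precsim b$ over $C(Y)$. Then $a\otimes c_p\precsim b\otimes c_p$ over $A$, because $x^*(b\otimes c_p)x=(x^*bx)\otimes c_p$ for matrices $x$ over $C(Y)$. So a) follows from Lemma \ref{diagonal}. Statement b) follows from (\ref{push}), since $\{L_rf_O>0\}=\phi_r(O)$, and d) is (\ref{full}).

Let $M$ be the product of the integers which Lemma \ref{bass} provides for the elements of $T$. By a) and induction it is enough to prove c) for $v=t\in T$ and $h=1_O$. The row $V=(u_1S_t,\dots,u_NS_t)$ satisfies $VV^*=1$ by (\ref{rel}), and $V^*(f_O\otimes c_p)V=\tau(f_O)\otimes c_{tp}$ by (\ref{push}). Hence $[O]_p=[\tau(f_O)\otimes c_{tp}]$, and Lemma \ref{bass} gives c).
\end{proof}

\section{A uniform bound}\label{bound}

We keep the assumption that $Y$ is minimal. This section is devoted to the proof of

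\begin{prop}\label{uniform}
Assume that some $\phi_p$ is not injective. There is an integer $M$ such that $M[U]_e\geq[Y]$ for every admissible tuple.
\end{prop}

The letters a)--d) refer to Proposition \ref{rules}. Given an admissible tuple, we use Lemma \ref{cover} to fix $s_1,\dots,s_n\in P$ such that the open sets $W_i=\phi_{s_i}(W)$ cover $Y$. The number $M$ must not depend on $m$ or $n$. There are two cases.

\subsection{One of the maps has no one-point fibre}

Suppose that $L_t1\geq2$ everywhere for some $t\in P$, and let $M$ be the integer of Proposition \ref{rules} for $T=\{t\}$. We move $U$ forward and split off one piece for each pair $(i,j)$.

List the pairs $(i,j)$, $1\le i\le n$, $1\le j\le m$, as $(i_k,j_k)$, $k=1,\dots,l$. We construct $q_k,z_k\in P$ and open covers $W_{1,k},\dots,W_{n,k}$ of $Y$ with $W_{i,k}\subseteq\phi_{q_k}(W_i)$, starting from $q_0=z_0=e$ and $W_{i,0}=W_i$. At step $k$, use (\ref{ore}) to choose $r\in P$ such that
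$$
z':=rq_{k-1}s_{i_k}p_{j_k}\in Pz_{k-1}.
$$
Put $q_k=trq_{k-1}$ and $z_k=tz'=q_ks_{i_k}p_{j_k}$, and set
$$
W_{i,k}=\begin{cases}\big\{L_t1_{\phi_r(W_{i,k-1})}\geq2\big\}&\text{when } i=i_k,\\[2pt] \phi_{tr}(W_{i,k-1})&\text{when } i\neq i_k.\end{cases}
$$
In both cases $W_{i,k}$ is an open subset of $\phi_{tr}(W_{i,k-1})$. To see that these sets cover $Y$, note that the sets $\phi_r(W_{i,k-1})$ do, and consider two $\phi_t$-preimages of a point $y$. If both lie in $\phi_r(W_{i_k,k-1})$, then $y\in W_{i_k,k}$. Otherwise one of them lies in $\phi_r(W_{i,k-1})$ for some $i\ne i_k$, and then $y\in W_{i,k}$.

Since $\phi_r(W_{i_k,k-1})\subseteq\phi_{z'}(U)$, we have $L_t1_{\phi_{z'}(U)}\geq1_{\phi_{z_k}(U)}+1_{W_{i_k,k}}$. Hence b), c) and a) give
$$
M[\phi_{z_{k-1}}(U)]_{z_{k-1}}\geq M[\phi_{z'}(U)]_{z'}\geq M[\phi_{z_k}(U)]_{z_k}+M[W_{i_k,k}]_{z_k}.
$$
Combining these inequalities we get $M[U]_e\geq\sum_k[W_{i_k,k}]_{z_k}$. Now $q_lq_k^{-1}\in P$ and $W_{i,l}\subseteq\phi_{q_lq_k^{-1}}(W_{i,k})$. So a), b) and d) yield
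$$
M[U]_e\geq\sum_{i,j}[W_{i,l}]_{q_ls_ip_j}\geq\sum_i[W_{i,l}]\geq[Y].
$$
This proves Proposition \ref{uniform} in the first case.

\subsection{Every map has a one-point fibre}\label{second}

Suppose now that the clopen set $\{L_p1=1\}$ is non-empty for every $p\in P$. For $P=\N$ this is incompatible with minimality and non-injectivity, cf. Lemma 6.1 of \cite{CT}, but it does happen for other monoids; there is an example at the end of the paper. We shall use the clopen sets $\{L_p1=1\}$ to cut $U$ into pieces which can be moved along different routes.

Choose $t_0$ such that $\phi_{t_0}$ is not injective. By Lemma \ref{cover}, finitely many images $\phi_s(\{L_{t_0}1\geq2\})$ cover $Y$. Let $T$ be the finite set of the corresponding elements $st_0$. Then every point has at least two preimages under $\phi_t$ for some $t\in T$. Let $M$ be the integer of Proposition \ref{rules} for this $T$.

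Let $y\in Y$ and $w\in P_T$. Choose $t\in T$ such that some point of $\phi_w^{-1}(y)$ has at least two $\phi_t$-preimages. Since $\phi_t$ is surjective, $L_{wt}1(y)>L_w1(y)$. Thus
\begin{equation}\label{growth}
\sup_{w\in P_T}L_w1(y)=\infty\quad\text{for every } y\in Y.
\end{equation}

The following construction applies to any admissible tuple and will be used twice. Put
$$
d=\max_{i,j}\|L_{s_ip_j}1\|,\qquad J=dmn.
$$
By (\ref{growth}) and compactness there are $w_1,\dots,w_l\in P_T$ such that the sets $\{L_{w_k}1>nJ\}$ cover $Y$. Put $v_0=e$, $v_k=w_k\cdots w_1$ and $v=v_l$, and define open sets
$$
D_{ik}=\big\{L_{w_k}1_{\phi_{v_{k-1}}(W_i)}>J\big\}\subseteq\phi_{v_k}(W_i).
$$
For each $k$ the $n$ sets $\phi_{v_{k-1}}(W_i)$ cover $Y$, so the $D_{ik}$ cover $Y$ by the pigeonhole principle. By definition $L_{w_k}1_{\phi_{v_{k-1}}(W_i)}\geq1_{\phi_{v_k}(W_i)}+J1_{D_{ik}}$. Iterating this, and using that $L_p1_O\geq1_{\phi_p(O)}$, we find
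\begin{equation}\label{supply}
L_v1_{W_i}\geq J\sum_k1_{\phi_{vv_k^{-1}}(D_{ik})}.
\end{equation}
Below, $\mu=(i,j)$ runs through the $mn$ pairs of indices, and $i$ and $j$ always denote the coordinates of $\mu$. Choose $q\in P$ and $r_\mu\in P$ with $q=r_\mu vs_ip_j$ for all $\mu$. Put
$$
z_{\mu k}=r_\mu vv_k^{-1}\in P,\qquad h_\mu=\sum_k1_{\phi_{z_{\mu k}}(D_{ik})},\qquad h=\sum_\mu h_\mu.
$$
Since $z_{\mu k}v_ks_ip_j=q$, these functions vanish off $\phi_q(U)$. Finally choose $q'\in\bigcap_{\mu,k}Pz_{\mu k}$. For every open $O\subseteq Y$ we obtain from b), d) and a), in this order, that
\begin{equation}\label{demand}
\begin{split}
\sum_{\mu,k}[\phi_{z_{\mu k}}(D_{ik}\cap O)]_q&\geq\sum_{i,k}\sum_j[\phi_{q'}(D_{ik}\cap O)]_{q'v_ks_ip_j}\\
&\geq\sum_{i,k}[\phi_{q'}(D_{ik}\cap O)]\geq[\phi_{q'}(O)].
\end{split}
\end{equation}

\begin{lemma}\label{toclopen}
For every admissible tuple there is a non-empty clopen set $E\subseteq Y$ such that $M[U]_e\geq M[E]$.
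\end{lemma}

\begin{proof}
Let $C=\bigcup_\mu\{L_{r_\mu}1=1\}$, and partition $C$ into clopen sets $C_\mu\subseteq\{L_{r_\mu}1=1\}$. The open sets $U_\mu=U\cap\phi_q^{-1}(C_\mu)$ are disjoint. Put $g_\mu=L_v1_{\phi_{s_ip_j}(U_\mu)}$. This function vanishes off $\phi_{r_\mu}^{-1}(C_\mu)$, a set on which $\phi_{r_\mu}$ is injective. Hence $\{L_{r_\mu}g_\mu\geq k\}=\phi_{r_\mu}(\{g_\mu\geq k\})$ for all $k\geq1$. Using b), then c), and then b) for each of the sets $\{g_\mu\ge k\}$, we get
$$
M[U_\mu]_e\geq M[g_\mu]_{vs_ip_j}\geq M[L_{r_\mu}g_\mu]_q.
$$
Since $W_i\subseteq\phi_{s_ip_j}(U)$, it follows from (\ref{supply}) that $L_q1_U\geq Jh_\nu$ for every pair $\nu$. Averaging over $\nu$ gives $L_q1_U\geq dh$. On the other hand $d\,1_{\phi_{s_ip_j}(U_\mu)}\geq L_{s_ip_j}1_{U_\mu}$, so that
$$
d\,L_{r_\mu}g_\mu\geq L_q1_{U_\mu}=1_{C_\mu}L_q1_U\geq d\,1_{C_\mu}h.
$$
Summing over $\mu$ we obtain
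\begin{equation}\label{onC}
M[U]_e\geq M[1_Ch]_q=M\sum_{\mu,k}[C\cap\phi_{z_{\mu k}}(D_{ik})]_q.
\end{equation}

Let $E=\{L_{q'}1=1\}$, which is clopen and non-empty, and let $O=\phi_{q'}^{-1}(E)$. If $y\in O$, then $y$ is the only $\phi_{z_{\mu k}}$-preimage of $\phi_{z_{\mu k}}(y)$, because $q'\in Pz_{\mu k}$. As $z_{\mu k}\in r_\mu P$ and all the maps are surjective, $\phi_{z_{\mu k}}(y)$ has only one $\phi_{r_\mu}$-preimage as well. Thus $\phi_{z_{\mu k}}(O)\subseteq C$. Now (\ref{onC}) and (\ref{demand}) give $M[U]_e\geq M[\phi_{q'}(O)]=M[E]$.
\end{proof}

\begin{lemma}\label{fromclopen}
$M[E]\geq[Y]$ for every non-empty clopen set $E\subseteq Y$.
\end{lemma}

\begin{proof}
Carry out the construction for the tuple $(\{e\},1,E,E,e)$. Then $m=1$, so we write $i$ for $\mu$, and the subscripts on the Cuntz classes may be dropped. The maps $\phi_p$ are open and closed, and the $L_p$ preserve continuity. So all the sets $W_i$ and $D_{ik}$ are clopen, and the functions $h_i$ are continuous. We can therefore partition $Y$ into clopen sets $C_1,\dots,C_n$ such that $h_i=\max_{i'}h_{i'}$ on $C_i$. Since $J\geq n$, we have $Jh_i\geq h$ on $C_i$.

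Put $E_i=E\cap\phi_q^{-1}(C_i)$. Then $\phi_{s_i}(E_i)=W_i\cap\phi_{r_iv}^{-1}(C_i)$, and (\ref{supply}) gives
$$
L_v1_{\phi_{s_i}(E_i)}=1_{\phi_{r_i}^{-1}(C_i)}L_v1_{W_i}\geq J\sum_k1_{\phi_{r_i}^{-1}(C_i)\cap\phi_{vv_k^{-1}}(D_{ik})}.
$$
Apply b) with $s_i$, then c) with $v$, and then b) with $r_i$ to each term of the last sum. This shows that
$$
M[E_i]\geq J\sum_k[C_i\cap\phi_{z_{ik}}(D_{ik})]=[J1_{C_i}h_i]\geq[1_{C_i}h].
$$
Summation over $i$ gives $M[E]\geq[h]$, and $[h]\geq[Y]$ by (\ref{demand}) with $O=Y$.
\end{proof}

The same $M$ occurs in both lemmas, and it depends only on $T$. Together they complete the proof of Proposition \ref{uniform}.

\section{The simple quotients}

We return to the general setting of Section \ref{setup}. A simple $C^*$-algebra is \emph{purely infinite} if each of its non-zero hereditary $C^*$-subalgebras contains an infinite projection. By a well-known criterion of Cuntz, a unital $C^*$-algebra other than $\C$ is simple and purely infinite exactly when $1\precsim a$ for all non-zero positive $a$.

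\begin{thm}\label{main}
Let $P$ be a submonoid of a countable group $G$ with $G=P^{-1}P$, and let $\varphi$ be an action of $P$ by locally injective surjections on a compact metric space $X$, with canonical extension $(Y,\phi)$. Let $A$ be a simple quotient of $C^*_r(\Gamma_\varphi)$, or more generally of $C^*(\Gamma_\phi)$, and let the minimal set $F\subseteq Y$ be its support. Then either
\begin{enumerate}
\item[1)] every $\phi_p$ is injective on $F$, the action on $F$ extends to a minimal action of $G$, and $A$ is a quotient of the full crossed product $C(F)\rtimes G$, or
\item[2)] some $\phi_p$ is not injective on $F$, and $A$ is purely infinite.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{extension} and Lemma \ref{support}, $A$ is a quotient of $C^*(\Gamma_{\phi|_F})$ which contains $C(F)$. If every $\phi_p|_F$ is injective, then $p^{-1}q\mapsto(\phi_p|_F)^{-1}\circ\phi_q|_F$ is a well-defined action of $G$ by (\ref{ore}), and $\Gamma_{\phi|_F}$ is its transformation groupoid. This is case 1).

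Assume that some $\phi_p|_F$ is not injective. Since it is surjective, $F$ is infinite, and so $A$ is infinite dimensional. By Propositions \ref{reduce} and \ref{uniform} there is an $M$ such that $[1]\leq M[b]$ for every non-zero positive $b\in A$.

Let $a\in A$ be positive and non-zero. As $A$ is unital, simple and infinite dimensional, it is not elementary, and hence the irreducible representations of $\overline{aAa}$ are infinite dimensional. Glimm's lemma says that a $C^*$-algebra with an irreducible representation of dimension at least $M$ receives a non-zero $*$-homomorphism from $C_0((0,1],M_M(\C))$; see Proposition 4.10 of \cite{KR}. So $\overline{aAa}$ contains $M$ non-zero, mutually orthogonal and mutually equivalent positive elements. If $b$ is one of them, then $[1]\leq M[b]\leq[a]$. Hence $A$ is purely infinite.
\end{proof}

\begin{cor}\label{simple}
If $C^*_r(\Gamma_\varphi)$ is simple and some $\varphi_p$ is not injective, then $C^*_r(\Gamma_\varphi)$ is purely infinite.
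\end{cor}

\begin{proof}
The support is $Y$. The function $L_p1\in D$ is not the constant $1$, so $\phi_p$ is not injective by Proposition \ref{extension}.
\end{proof}

\begin{cor}
If there is a $p\in P$ such that every point of $X$ has at least two preimages under $\varphi_p$, then all simple quotients of $C^*_r(\Gamma_\varphi)$ are purely infinite.
\end{cor}

\begin{proof}
We have $L_p1\geq2$ in $D=C(Y)$, so $\phi_p$ is not injective on any non-empty totally invariant set.
\end{proof}

No more can be said about case 1) in general: when $X$ is a point and $P=G$ is free on infinitely many generators, every unital separable simple $C^*$-algebra occurs. For amenable groups the two cases are told apart by the algebra.

\begin{cor}\label{amenable}
Assume that $G$ is amenable. Then $A$ is nuclear, and in case 1) it has a tracial state. In particular, every simple quotient of $C^*_r(\Gamma_\varphi)$ is stably finite or purely infinite.
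\end{cor}

\begin{proof}
The groupoid of an Ore submonoid of a countable amenable group, acting by local homeomorphisms, is amenable by \cite{RW}. So $C^*(\Gamma_\phi)$ and its quotients are nuclear. In case 1), consider the states $\omega$ of $A$ with $\omega(fa)=\omega(af)$ for all $f\in C(F)$ and $a\in A$. They form a compact convex set, which contains every extension of a character of $C(F)$ and is invariant under conjugation by the unitaries representing $G$. It has a fixed point because $G$ is amenable, and a fixed point is a trace. The trace is faithful since $A$ is simple, so $A$ is stably finite.
\end{proof}

\begin{cor}\label{abelian}
Assume that $P$ is commutative. A simple quotient of $C^*_r(\Gamma_\varphi)$ is isomorphic to
\begin{enumerate}
\item[1)] a matrix algebra, or
\item[2)] the crossed product $C(F)\rtimes(G/K)$ of a free minimal action of a quotient group $G/K$ on an infinite minimal set $F\subseteq Y$, or
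\item[3)] a unital, separable, nuclear, purely infinite simple $C^*$-algebra.
\end{enumerate}
\end{cor}

\begin{proof}
By Corollary \ref{amenable} only case 1) of Theorem \ref{main} needs attention. Let $K$ be the kernel of the action of the abelian group $G$ on $F$. The fixed point set of a group element is closed and invariant, so $G/K$ acts freely. Let $u_g\in A$ be the unitary representing $g$. For $g\in K$ it is central, and hence a scalar $\chi(g)$. Extend $\chi$ to a character of $G$. Then $g\mapsto\overline{\chi(g)}u_g$ factors through $G/K$ and exhibits $A$ as a quotient of $C(F)\rtimes(G/K)$. The crossed product of a free minimal action of an amenable group is simple (\cite{AS}), so it equals $A$. It is a matrix algebra when $F$ is finite.
\end{proof}

For $P=\N$, Corollary \ref{abelian} is the trichotomy of \cite{CT} without the hypothesis on the dimension. In \cite{CT} it is also shown that the core in case 3) has no dimension growth. That part belongs to the finite dimensional setting and is not asserted here.

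We finish by showing that the situation of Subsection \ref{second} does occur. Let $G$ be the group generated by the affine maps $a(x)=x+1$ and $t(x)=2x$, and let $P=\{a^kt^n:k\in\Z,\ n\in\N\}$. Then $G=P^{-1}P$, and $b=t^{-1}at$ satisfies $b^2=a$. The group $G$ acts by $(g'\chi)(g)=\chi(gg')$ on the non-empty compact space
$$
Z=\{\chi\in\{0,1\}^G:\ \chi(bg)=1-\chi(g)\ \text{ for all } g\in G\}.
$$
With $\sigma$ the shift on $\{0,1\}^\N$, define surjective local homeomorphisms of $Z\times\{0,1\}^\N$ by
$$
\phi_a(\chi,\omega)=(a\chi,\omega),\qquad\phi_t(\chi,\omega)=(t\chi,\sigma^{\chi(e)}\omega).
$$
Since $\chi(a)=\chi(e)$ we have $\phi_t\phi_a=\phi_a^2\phi_t$, so this defines an action of $P$. The point $(\chi,\omega)$ has $2^{\chi(t^{-1})}$ preimages under $\phi_t$ and $2^{1-\chi(t^{-1})}$ preimages under $\phi_{a^{-1}t}$. Hence the action is not by injections on any minimal set, and all simple quotients are purely infinite by Theorem \ref{main}. On the other hand, by taking the unique preimage $n$ times in succession, we see that each point has exactly one preimage under $\phi_{a^kt^n}$ for some $k$. As $\phi_a$ is a homeomorphism, every $\phi_p$ has a one-point fibre in every minimal set.

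\begin{thebibliography}{BNRSW}

\bibitem[An]{An} C. Anantharaman-Delaroche, \emph{Purely infinite $C^*$-algebras arising from dynamical systems}, Bull. Soc. Math. France \textbf{125} (1997), 199--225.

\bibitem[AS]{AS} R. J. Archbold and J. S. Spielberg, \emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994), 119--124.

\bibitem[ACHMT]{ACHMT} B. Armstrong, L. O. Clark, A. an Huef, D. Mart\'inez and I. Tolich, \emph{A dichotomy for inverse-semigroup crossed products via dynamical Cuntz semigroups}, arXiv:2601.07100.

\bibitem[Ba]{Ba} H. Bass, \emph{Algebraic $K$-theory}, W. A. Benjamin, New York, 1968.

\bibitem[BP]{BP} P. Boldrini and A. Prasad, \emph{Topologically free minimal actions without dynamical comparison}, arXiv:2607.01896.

\bibitem[BL]{BL} C. B\"onicke and K. Li, \emph{Ideal structure and pure infiniteness of ample groupoid $C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 34--63.

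\bibitem[BNRSW]{BNRSW} J. H. Brown, G. Nagy, S. Reznikoff, A. Sims and D. P. Williams, \emph{Cartan subalgebras in $C^*$-algebras of Hausdorff \'etale groupoids}, Integral Equations Operator Theory \textbf{85} (2016), 109--126.

\bibitem[CT]{CT} T. M. Carlsen and K. Thomsen, \emph{The structure of the $C^*$-algebra of a locally injective surjection}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1226--1248. Numbering as in arXiv:1011.0583.

\bibitem[De]{De} V. Deaconu, \emph{Groupoids associated with endomorphisms}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1779--1786.

\bibitem[ET]{ET} G. Elek and \'A. Tim\'ar, \emph{The almost finite--purely infinite dichotomy for minimal amenable ample groupoids}, arXiv:2610.06713.

\bibitem[ER]{ER} R. Exel and J. Renault, \emph{Semigroups of local homeomorphisms and interaction groups}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1737--1771.

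\bibitem[GHK]{GHK} S. Geffen, S. Hua and J. Kranz, \emph{Dynamical comparison for local homeomorphisms}, arXiv:2608.13000.

\bibitem[KM]{KM} D. Keuppens and D. Mart\'inez, \emph{A groupoid model for R\o rdam's finite-infinite $C^*$-algebra}, arXiv:2610.01543.

\bibitem[KR]{KR} E. Kirchberg and M. R\o rdam, \emph{Non-simple purely infinite $C^*$-algebras}, Amer. J. Math. \textbf{122} (2000), 637--666.

\bibitem[KMP]{KMP} B. K. Kwa\'sniewski, R. Meyer and A. Prasad, \emph{Type semigroups for twisted groupoids and a dichotomy for groupoid $C^*$-algebras}, arXiv:2502.17190.

\bibitem[LMW]{LMW} C. Liu, X. Ma and J. Wu, \emph{Groupoid strict comparison for ample groupoids: fiberwise supramenability and topological amenability}, arXiv:2610.08511.

\bibitem[Ma]{Ma} X. Ma, \emph{Purely infinite locally compact Hausdorff \'etale groupoids and their $C^*$-algebras}, arXiv:2001.03706.

\bibitem[RS]{RS} T. Rainone and A. Sims, \emph{A dichotomy for groupoid $C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 521--563.

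\bibitem[Re]{Re} J. Renault, \emph{A Groupoid Approach to $C^*$-algebras}, Lecture Notes in Mathematics 793, Springer, 1980.

\bibitem[RW]{RW} J. Renault and D. P. Williams, \emph{Amenability of groupoids arising from partial semigroup actions and topological higher rank graphs}, Trans. Amer. Math. Soc. \textbf{369} (2017), 2255--2283.

\bibitem[R\o]{Ro} M. R\o rdam, \emph{A simple $C^*$-algebra with a finite and an infinite projection}, Acta Math. \textbf{191} (2003), 109--142.

\bibitem[Si]{Si} A. Sims, \emph{Hausdorff \'etale groupoids and their $C^*$-algebras}, in: Operator Algebras and Dynamics: Groupoids, Crossed Products, and Rokhlin Dimension, Birkh\"auser, 2020, 59--120.

\bibitem[Th1]{Th1} K. Thomsen, \emph{Semi-\'etale groupoids and applications}, Ann. Inst. Fourier \textbf{60} (2010), 759--800.

\bibitem[Th2]{Th2} K. Thomsen, \emph{On the $C^*$-algebra of a locally injective surjection and its KMS states}, Comm. Math. Phys. \textbf{302} (2011), 403--423.

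\bibitem[Th3]{Th3} K. Thomsen, \emph{Pure infiniteness of the crossed product of an AH-algebra by an endomorphism}, arXiv:1010.0960.

\end{thebibliography}

\end{document}
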